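\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Large solutions with vacuum for aurora type phenomena]{Global weak solutions with large data and vacuum\\ for a system modeling aurora type phenomena\\ in two and three dimensions}
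\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global weak solutions, on the two- and three-dimensional torus, for the system coupling compressible magnetohydrodynamics with a nonlinear Schr\"odinger equation posed in the Lagrangian coordinates of the fluid. The data and the interaction coefficient are of arbitrary size, and vacuum is allowed. The viscosities may be constant, or the bulk viscosity may be any positive power of the density, under a lower bound on the adiabatic exponent. We show that the Lagrangian transformation survives in this setting: it is uniquely determined by the fluid, invertible almost everywhere, and bi-Lipschitz outside a set of arbitrarily small mass. We also prove weak--strong uniqueness. Large multidimensional solutions of the coupled model were previously known only in two dimensions, for smooth positive densities and a rapidly growing bulk viscosity.
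\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following model for the interaction between long waves, given by the equations of magnetohydrodynamics (MHD), and short waves, given by a nonlinear Schr\"odinger equation (NLS):
\begin{align}
&\rho_t+\Div(\rho\uu)=0,\label{Erho}\\
&(\rho\uu)_t+\Div(\rho\uu\otimes\uu)+\nabla P(\rho)=\Div\MM(\HH)+\nabla Q+\Div\mathbb S,\label{Eu}\\
&\HH_t+\Div(\HH\otimes\uu-\uu\otimes\HH)=\nu\Delta\HH,\qquad \Div\HH=0,\label{EH}\\
&i\psi_t+\Delta_\y\psi=|\psi|^2\psi+\alpha g(v)h'(|\psi|^2)\psi.\label{Epsi}
\end{align}
Our purpose is to solve it globally in time for large data, in dimensions $d=2$ and $d=3$.

The density $\rho$, the velocity $\uu$ and the magnetic field $\HH$ depend on the Eulerian variables $(t,\x)$. Divergences of matrices are taken row by row, $\nu>0$ is the magnetic diffusivity, and
\[
\MM(\HH)=\HH\otimes\HH-\tfrac12|\HH|^2\mathrm{Id},\qquad
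\mathbb S=\lambda(\rho)(\Div\uu)\mathrm{Id}+\mu(\nabla\uu+\nabla\uu^\top).
\]
The wave function $\psi$ and the specific volume $v$ depend on the Lagrangian variables $(t,\y)$. Let $\X(t,\y)$ be the position of the particle labeled $\y$, and let $\Y(t,\cdot)$ be the inverse of $\X(t,\cdot)$. Then $v=1/\rho(t,\X)$, and the short waves act on the fluid through
\begin{equation}\label{defQ}
Q=\alpha\,g'(1/\rho)\,\Big(\frac{h(|\psi|^2)}{m}\Big)\circ\Y .
\end{equation}
Here $\alpha>0$ is the interaction coefficient and $m(\y)\,d\y$ is the mass distribution in the space of labels. For smooth flows $1/(m\circ\Y)=\det\nabla\Y/\rho$, which is how this factor is written in \cite{FMN}.

Couplings of this kind were proposed by Dias and Frid \cite{DF}, following Benney \cite{Be}. The one-dimensional theory is developed in \cite{DF,Ma}. In three dimensions, Frid, Pan and Zhang \cite{FPZ} and Frid, Jia and Pan \cite{FJP} obtained global solutions near equilibrium.

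For large multidimensional data the obstacle is that the Lagrangian transformation degenerates wherever the density vanishes or concentrates. Frid, Marroquin and Pan \cite{FMP} dealt with this by solving a regularized system and sending $\alpha$ to zero along with the regularization. Their limit is a solution of the \emph{decoupled} equations. Frid, Marroquin and Nariyoshi \cite{FMN} kept $\alpha$ fixed and obtained global smooth solutions for $d=2$, positive densities and $\lambda=b\rho^\beta$ with $\beta>4/3$, by excluding vacuum and concentration altogether.

That approach rests on the regularity theory of Va\u\i gant and Kazhikhov \cite{VK} and Huang and Li \cite{HL}. For the Navier--Stokes equations this theory has recently been extended to $\beta>1$ \cite{FJLL} and to $\beta=1$ \cite{FHL,LLY}. It is two-dimensional, and it does not reach constant viscosities. Thus it has remained open whether the coupled model has large solutions in three dimensions, or with constant viscosities, and what the coupling should mean in the presence of vacuum. We answer these questions here.

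Let us fix the setting. Both the physical domain $\Omega$ and the space of labels $\Omega_\y$ are copies of the unit torus $\mathbb T^d$, and $\Omega_T=(0,T)\times\Omega$. We assume
\begin{equation}\label{const}
P(\rho)=a\rho^\gamma,\qquad \lambda(\rho)=\lambda_0+b\rho^\beta,\qquad a>0,\quad\mu>0,\quad 2\mu+d\lambda_0\ge0,
\end{equation}
where either $b,\beta>0$, or $b=\beta=0$ (constant viscosities). The exponents satisfy
\begin{equation}\label{range}
\gamma>1,\qquad \Gamma:=\max\{\gamma,\beta\}>\frac d2,\qquad \beta+\Big(1+\frac2d\Big)\gamma>3 .
\end{equation}
As in \cite{FMP,FMN}, the functions $g,h:[0,\infty)\to[0,\infty)$ are smooth, and
\begin{equation}\label{gh}
\operatorname{supp}g'\text{ is compact in }(0,\infty),\qquad \operatorname{supp}h'\text{ is compact in }[0,\infty).
\end{equation}
We write $\lambda_1(\rho)=b\rho^\beta$, $\eta_0=2\mu+\lambda_0>0$ and $\eta(\rho)=\eta_0+\lambda_1(\rho)$.

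The initial data are such that, for some $q_0>\beta$,
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^\gamma\cap L^{q_0},\qquad \rho_0\not\equiv0,\qquad \sqrt{\rho_0}\,\uu_0\in L^2,\\
\HH_0\in L^2,\qquad \Div\HH_0=0,\qquad \psi_0\in H^1(\Omega_\y).
\end{gathered}
\end{equation}
When $\beta<\gamma$ this just says that the energy is finite. We also prescribe the initial labeling. It consists of a Borel map $\X_0:\Omega_\y\to\Omega$, injective on a set of full measure, and a positive function $m$, such that
\begin{equation}\label{label}
m,\ 1/m\in L^\infty(\Omega_\y),\qquad (\X_0)_\#(m\,d\y)=\rho_0\,d\x .
\end{equation}
The inverse $\Y_0$ is then defined $\rho_0\,d\x$-a.e. The choice in \cite{FMN} is $\X_0=\mathrm{id}$, $m=\rho_0$. Every $\rho_0$ admits a labeling with $m$ constant, by the isomorphism theorem for nonatomic standard measure spaces.

\begin{definition}\label{defflow}
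A \emph{Lagrangian flow} of $(\rho,\uu)$ on $[0,T]$ is a Borel map $\X:[0,T]\times\Omega_\y\to\Omega$ with the following properties.
\begin{itemize}
\item[(L1)] For a.e.\ $\y$, the curve $\X(\cdot,\y)$ is absolutely continuous, $\X_t=\uu(t,\X)$ and $\X(0,\y)=\X_0(\y)$.
\item[(L2)] $\X(t,\cdot)_\#(m\,d\y)=\rho(t)\,d\x$ for all $t$.
\item[(L3)] There is a set of full measure on which all the maps $\X(t,\cdot)$ are injective.
\item[(L4)] For a.e.\ $\y$ we have $\Div\uu(\cdot,\X)\in L^1(0,T)$, and for a.e.\ $t$
\[
\frac1{\rho(t,\X)}=v(t,\y):=\frac1{\rho_0(\X_0(\y))}\exp\int_0^t\Div\uu(\tau,\X)\,d\tau .
\]
\end{itemize}
\end{definition}

By (L2) and (L3), the inverse $\Y$ is defined a.e.\ on $\{\rho>0\}$. Hence \eqref{defQ} makes sense there, and we set $Q=0$ on $\{\rho=0\}$, in agreement with \eqref{gh}. By (L4), almost no particle ever reaches zero or infinite density, although the density itself may vanish or be unbounded.

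The energies of the fluid and of the short waves, and the dissipation, are
\begin{align*}
E_f&=\int_\Omega\Big(\frac12\rho|\uu|^2+\frac{P(\rho)}{\gamma-1}+\frac12|\HH|^2\Big)d\x,\\
E_w&=\int_{\Omega_\y}\Big(|\nabla\psi|^2+\frac12|\psi|^4+\alpha g(v)h(|\psi|^2)\Big)d\y,\\
D&=\int_\Omega\big(\mu|\nabla\uu|^2+(\mu+\lambda(\rho))(\Div\uu)^2+\nu|\nabla\HH|^2\big)d\x .
\end{align*}

\begin{definition}\label{defweak}
A \emph{weak solution} on $[0,T]$ is a quadruple $(\rho,\uu,\HH,\psi)$, together with a Lagrangian flow of $(\rho,\uu)$, such that
\begin{gather*}
0\le\rho\in C_{\rm weak}([0,T];L^\Gamma),\qquad \uu,\HH\in L^2(0,T;H^1),\qquad \sqrt\rho\,\uu,\ \HH\in L^\infty(0,T;L^2),\\
\sqrt{\eta(\rho)}\Div\uu\in L^2(\Omega_T),\qquad \psi\in L^\infty(0,T;H^1)\cap C([0,T];L^2).
\end{gather*}
Equations \eqref{Erho}--\eqref{Epsi} are required to hold in the sense of distributions, with initial values $(\rho_0,\rho_0\uu_0,\HH_0,\psi_0)$, and for a.e.\ $t$
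\begin{equation}\label{energy}
\begin{aligned}
E_f(t)+\int_0^tD\,d\tau&\le E_f(0)-\int_0^t\!\!\int_\Omega Q\Div\uu\,d\x\,d\tau,\\
E_w(t)&\le E_w(0)+\int_0^t\!\!\int_\Omega Q\Div\uu\,d\x\,d\tau .
\end{aligned}
\end{equation}
\end{definition}

The sum of the two lines in \eqref{energy} is the inequality for the total energy. Our main result is the following.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $\alpha>0$, and assume \eqref{const}--\eqref{label}. Then there is a weak solution of \eqref{Erho}--\eqref{Epsi}, defined for all $t\ge0$. For every $T>0$ it has the following properties.
\begin{itemize}
\item[(i)] $\rho\in L^{\Gamma+\theta}(\Omega_T)$ for some $\theta>0$.
\item[(ii)] The Lagrangian flow of $(\rho,\uu)$ is unique up to a null set of labels.
\item[(iii)] For each $\varepsilon>0$ there is a compact set $G\subset\Omega$, with $\int_{\Omega\setminus G}\rho_0\,d\x<\varepsilon$, on which $\X(t,\Y_0(\cdot))$ agrees $\rho_0\,d\x$-a.e.\ with a bi-Lipschitz map, with constants independent of $t\in[0,T]$.
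\end{itemize}
\end{theorem}

Condition \eqref{range} contains the following cases.
\begin{center}
\begin{tabular}{l|c|c}
& $d=2$ & $d=3$\\ \hline
constant viscosities & $\gamma>3/2$ & $\gamma>9/5$\\
$\beta\ge1/2$ & $\gamma>5/4$ & $\gamma>3/2$\\
$\beta\ge1$ & $\gamma>1$ & $\gamma>3/2$\\
$\beta>3/2$ & $\gamma>1$ & $\gamma>1$
\end{tabular}
\end{center}

The second result shows that Definition~\ref{defweak} is a faithful extension of the classical notion of solution.

\begin{theorem}\label{wsu}
In addition to the hypotheses of Theorem~\ref{main}, suppose that $\X_0$ is a bi-Lipschitz homeomorphism and that $m$ is Lipschitz. Let $(\tilde\rho,\UU,\BB,\Psi)$ be a solution on $[0,T]$ with $\tilde\rho>0$ and
\begin{gather*}
\tilde\rho\in C([0,T];H^3),\qquad \UU,\BB\in L^2(0,T;H^4)\cap H^1(0,T;H^2),\\
\Psi\in C([0,T];H^3)\cap C^1([0,T];H^1).
\end{gather*}
Then every weak solution with the same initial data and labeling coincides with it on $[0,T]$.
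\end{theorem}

In particular, under the hypotheses of \cite[Theorem 1.1]{FMN}, the smooth solution found there is the only weak solution.

We do not claim that weak solutions are smooth, or unique, in general. For constant viscosities in three dimensions our range $\gamma>9/5$ excludes $\gamma=5/3$; that exponent is covered when $\beta>2/9$. The range is also narrower than those known without the short waves, namely $\gamma>3/2$ \cite{Li,FNP,HW} and, for the Navier--Stokes equations, $\gamma>4/3$ \cite{HPZ}.

The threshold $9/5$ is the familiar one for pressures that are non-monotone or depend on further variables. See Bresch and Jabin \cite{BJ}, Bresch, Jabin and Wang \cite{BJW}, and the works on multi-fluid models \cite{VWY,NP,LS}. In those papers the viscosities are constant, and the extra variables are either prescribed or finitely many transported densities. Here the pressure $P-Q$ depends on an unknown wave composed with the inverse flow, and the wave depends on the density composed with the flow. For $\lambda=\rho^\beta$ with $\beta>1$, Li, Lu and Shang \cite{LLS} recently obtained weak solutions and weak--strong uniqueness for the two-dimensional MHD equations, with bounded positive initial density.

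The proof of Theorem~\ref{main} has three ingredients.
\begin{itemize}
\item The usual artificial diffusion of mass destroys the particle paths. We instead regularize the inertia, and leave the continuity equation, the viscous stress and $P$ untouched. The effective viscous flux then becomes a trigonometric polynomial. The approximations are global and have a classical flow, and a single limit is needed.
\item The dissipation bounds the mass of the particles that ever reach density $k$ by $C/\log k$. This uses $\rho\in L^{2-\beta}$ rather than $\rho\in L^2$. On the remaining particles the method of Crippa and De Lellis \cite{CDL} gives compactness and invertibility of the flows.
\item Time integrals of the effective viscous flux along particle paths converge strongly. The density of each particle solves an ordinary differential equation driven by these integrals, so it converges too. A second such equation shows that the fluid does not mix with vacuum at small scales.
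\end{itemize}
The role of the effective viscous flux goes back to Serre \cite{Se}, Hoff \cite{Ho} and Lions \cite{Li}. The equation for the density along paths is the one exploited in \cite{VK}. Discarding a small set of bad paths is the Lagrangian counterpart of the weights in \cite{BJ}. Szlenk \cite{Sz} used Lagrangian variables for the compressible Stokes system with general pressure.

The approximations are built in Section~\ref{S2}, and estimated uniformly in Section~\ref{S3}. Section~\ref{S4} constructs the limit flow. Section~\ref{S5} proves the strong convergence of the density and completes the proof of Theorem~\ref{main}. Theorem~\ref{wsu} is proved in Section~\ref{S6}.

\section{The approximate problem}\label{S2}

\subsection{The regularized system}

Let $\PP_n$ be the space of scalar or vector trigonometric polynomials with frequencies $|k|_\infty<n$, and let $\Pi_n$ be the orthogonal projection onto it. Let $K_n\ge0$ be the Fej\'er kernel, whose symbol is $\prod_j(1-|k_j|/n)_+$, and put $S_nf=K_n*f$. The operator $S_n$ is symmetric, is a contraction in every $L^p$, has range $\PP_n$, and is invertible on $\PP_n$. Since $K_n>0$ a.e., the function $\rho_0^n:=S_n\rho_0$ is smooth and strictly positive.

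We consider the system
\begin{align}
&\rho_t+\Div(\rho\uu)=0,\qquad \xi_t+\uu\cdot\nabla\xi=0,\qquad \ww=S_n\uu,\label{Arho}\\
&S_n\big[(\rho\ww)_t+\Div(\rho\ww\otimes\uu)-\Div\MM(\HH)\big]+\nabla(P(\rho)-Q_n)=\Div\mathbb S,\label{Au}\\
&\HH_t+\Pi_n\Div(\HH\otimes\ww-\ww\otimes\HH)=\nu\Delta\HH,\label{AH}\\
&i\psi_t+\Delta_\y\psi=\Pi_n\big(|\psi|^2\psi+\alpha V_nh'(|\psi|^2)\psi\big).\label{Apsi}
\end{align}
The initial data are $\rho_0^n$, $\xi(0)=\mathrm{id}$, $\Pi_n\HH_0$, $\Pi_n\psi_0$, and the element $\ww_0^n\in\PP_n$ determined by $\Pi_n(\rho_0^n\ww_0^n)=S_n(\rho_0\uu_0)$.

Let $\Z(t,\x)$ be the flow of $\uu$, so that $\xi(t,\cdot)=\Z(t,\cdot)^{-1}$. Let $\varrho(t,\x)=\rho(t,\Z(t,\x))$ be the density of the particle that starts at $\x$. The coupling terms are
\begin{equation}\label{Acoupling}
\begin{gathered}
\kappa_n=\frac1{\rho_0^n}S_n\Big[\rho_0\Big(\frac{h(|\psi|^2)}m\Big)\circ\Y_0\Big],\qquad Q_n=\alpha g'(1/\rho)\,\kappa_n(t,\xi),\\
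V_n=\big(S_n[g(1/\varrho)]\big)\circ\X_0 .
\end{gathered}
\end{equation}
The functions $\kappa_n$, $Q_n$ and $V_n$ are bounded by a constant that depends only on $\alpha,g,h,m$. By \eqref{label} and the symmetry of $S_n$, every integrable function $f$ satisfies
\begin{equation}\label{dual}
\int_{\Omega_\y}\big((S_nf)\circ\X_0\big)\,h(|\psi|^2)\,d\y=\int_\Omega f\kappa_n\rho_0^n\,d\x .
\end{equation}
The effective viscous flux of the approximate system is
\[
F=\eta(\rho)\Div\uu-P(\rho)+Q_n .
\]
Put $\Lambda(z)=\eta_0\log z+\frac b\beta z^\beta$, where the last term is absent if $b=0$. The continuity equation gives
\begin{equation}\label{ode}
\partial_t\Lambda(\varrho)=-P(\varrho)+\alpha g'(1/\varrho)\kappa_n-F(t,\Z).
\end{equation}

\subsection{Global solvability}

\begin{lemma}\label{approx}
Fix $q>d$. For each $n$, problem \eqref{Arho}--\eqref{Acoupling} has a global solution such that $\rho>0$,
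\[
\rho,\ \xi-\mathrm{id}\in C([0,\infty);W^{1,q}),\qquad \uu\in C([0,\infty);W^{2,q}),
\]
and $\ww,\HH,\psi\in C^1([0,\infty);\PP_n)$. It satisfies \eqref{energy} with equality, once $\rho|\uu|^2$, $g(v)$ and $Q$ are replaced by $\rho|\ww|^2$, $V_n$ and $Q_n$.
\end{lemma}

\begin{proof}
\textit{Step \#1.} (Local solutions.) Write $\pi=P(\rho)-Q_n$. Given $\rho>0$, $\pi$ and $\ww\in\PP_n$, let $\bar\uu=S_n^{-1}\ww\in\PP_n$. Define $F\in\PP_n$ and $\uu$ by
\begin{equation}\label{stokes}
\Pi_n\frac{F+\pi}{\eta(\rho)}=\Div\bar\uu,\qquad \uu=\bar\uu+\nabla\Delta^{-1}(I-\Pi_n)\frac{F+\pi}{\eta(\rho)} .
\end{equation}
The first equation is a positive definite linear system for $F$. With these definitions, $S_n\uu=\ww$, $\eta(\rho)\Div\uu-\pi=F$ and $\curl\uu=\curl\bar\uu$. Hence \eqref{Au} becomes
\[
\Pi_n\big[\rho(\ww_t+\uu\cdot\nabla\ww)-\Div\MM(\HH)\big]=S_n^{-1}\big[\nabla F+\mu(\Delta\bar\uu-\nabla\Div\bar\uu)\big].
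\]
This can be solved for $\ww_t$, because $\rho>0$. A change of variables expresses $V_n$ in terms of $(\rho,\xi)$:
\[
V_n(t,\y)=\int_\Omega K_n(\xi-\X_0(\y))\,g(1/\rho)\frac{\rho}{\rho_0^n(\xi)}\,d\x .
\]

We are left with two transport equations, coupled to ordinary differential equations for $(\ww,\HH,\psi)$. Consider a set on which $\rho$ and $\xi-\mathrm{id}$ are bounded in $W^{1,q}$, and $1/\rho,\ww,\HH,\psi$ are bounded. There the velocity \eqref{stokes} is bounded in $W^{2,q}\subset C^1$. It is also Lipschitz, with values in $W^{1,q}\subset L^\infty$, when $(\rho,\xi)$ is measured in $L^q$. The right-hand sides of the ordinary differential equations are bounded and Lipschitz in the same sense.

Consequently, for short times the usual iteration for transport equations is bounded in $W^{1,q}$ and contracts in $L^q$. It gives a solution that can be continued as long as the above quantities stay bounded. The condition $\Div\HH=0$ is preserved.

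\textit{Step \#2.} (Energy.) Multiply \eqref{Au} by $\uu$ and \eqref{AH} by $\HH$. Since $S_n$ is symmetric, the inertial term gives $\frac{d}{dt}\int\frac12\rho|\ww|^2$, and the terms $\int\MM(\HH):\nabla\ww$ cancel. This is the first identity.

Next multiply \eqref{Apsi} by $2\bar\psi_t$ and take real parts. By \eqref{dual}, the derivative of the wave energy is
\[
\alpha\int\partial_tV_n\,h(|\psi|^2)\,d\y=\alpha\int\partial_tg(1/\varrho)\,\kappa_n\rho_0^n\,d\x=\int Q_n\Div\uu\,d\x .
\]
This is the second identity. The norm $\|\psi\|_2$ is also conserved.

\textit{Step \#3.} (Continuation.) We work on a bounded time interval, with constants that may depend on $n$. The energy bounds $\HH$, $\psi$ and $\|\sqrt{\eta(\rho)}\Div\uu\|_{L^2_{t,\x}}$. As $F\in\PP_n$,
\[
\|F\|_\infty\le C\|F\|_1\le C+C\big(1+\|\rho\|_\infty^{\beta/2}\big)\|\sqrt{\eta(\rho)}\Div\uu\|_2 .
\]
Let $R$ be the maximum of $\rho$ up to a given time. By \eqref{ode} we have $\Lambda(R)\le C(1+R^{\beta/2})$, so $R\le C$. Then $\int\|F\|_\infty dt\le C$, and \eqref{ode} bounds $\rho$ from below as well.

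The energy now bounds $\ww$, and \eqref{stokes} bounds $F$, $\Div\uu$ and $\curl\uu$. Put $A=e+\|\nabla\rho\|_q+\|\nabla\xi\|_q$. Then $\|\nabla^2\uu\|_q\le CA$. We use the inequality of Beale, Kato and Majda \cite{BKM} in the form
\[
\|\nabla\uu\|_\infty\le C\big(1+\|\Div\uu\|_\infty+\|\curl\uu\|_\infty\big)\log(e+\|\nabla^2\uu\|_q).
\]
Differentiating the transport equations, we find $A'\le CA\log A$. Hence $A$ stays finite and the solution is global.
\end{proof}

\section{A priori estimates}\label{S3}

From now on $T$ is fixed and all constants are independent of $n$. We attach the index $n$ to the approximate solutions when it is needed.

Let $\gamma_0=\min\{2,\Gamma\}>d/2$. By \eqref{range} and \eqref{data} we can choose $0<\theta<\frac2d\gamma_0-1$ such that
\begin{equation}\label{theta}
\gamma+\theta\ge2-\beta\quad\text{if }\beta<1,\qquad\qquad \beta+\theta\le q_0\quad\text{if }\beta\ge1 .
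\end{equation}
In particular $\theta<\gamma_0-1\le\gamma_0/2$. We then fix exponents $s<\infty$ and $\ell$ with
\begin{equation}\label{exps}
\frac1s>\frac12-\frac1d,\qquad \frac{1+\theta}{\gamma_0}+\frac2s<1,\qquad \frac1\ell=\frac12+\frac1{2\gamma_0}.
\end{equation}
The embedding $H^1\subset L^s$ is compact, and $1/\ell+1/s<1$.

\subsection{Energy estimates}

\begin{lemma}\label{Lenergy}
The following quantities are bounded:
\begin{itemize}
\item $\rho_n$ in $L^\infty(0,T;L^\gamma)$, and $\psi_n$ in $L^\infty(0,T;H^1)$;
\item $\sqrt{\rho_n}\ww_n$ and $\HH_n$ in $L^\infty(0,T;L^2)$;
\item $\uu_n$, $\ww_n$ and $\HH_n$ in $L^2(0,T;H^1)$;
\item $\sqrt{\eta(\rho_n)}\Div\uu_n$ in $L^2(\Omega_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
The definition of $\ww_0^n$, the Cauchy--Schwarz inequality and Jensen's inequality give
\begin{equation}\label{initkin}
\int\rho_0^n|\ww_0^n|^2\le\int\frac{|S_n(\rho_0\uu_0)|^2}{S_n\rho_0}\le\int\rho_0|\uu_0|^2 .
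\end{equation}
So the initial energies are bounded. Since $\mu+\lambda_0\ge0$, Lemma~\ref{approx} gives all the assertions, except for a bound on the common mean of $\uu_n$ and $\ww_n$.

If $\int\rho=M>0$ and $\|\rho\|_\gamma\le C$, then the set $\{\rho\ge M/2\}$ has measure bounded below. Poincar\'e's inequality therefore gives
\begin{equation}\label{poincare}
\|f\|_2\le C\big(\|\sqrt\rho f\|_2+\|\nabla f\|_2\big).
\end{equation}
We apply this to $f=\ww_n$.
\end{proof}

\subsection{Higher integrability of the density}

Let $\RR_{ij}=\partial_i\partial_j\Delta^{-1}$, write $[A,u]f=A(uf)-uAf$, and put
\[
\phi=\Delta^{-1}\Div S_n(\rho\ww).
\]
Applying $\Delta^{-1}\Div$ to \eqref{Au} we obtain, with summation over $i,j$,
\begin{equation}\label{flux}
\begin{aligned}
F&=\phi_t+\uu\cdot\nabla\phi+f,\\
f&=\int_\Omega F\,d\x+[S_n\RR_{ij},u_j](\rho w_i)-S_n\RR_{ij}\MM_{ij}(\HH).
\end{aligned}
\end{equation}

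\begin{lemma}\label{Lpressure}
The sequence $\rho_n$ is bounded in $L^\infty(0,T;L^\Gamma)\cap L^{\Gamma+\theta}(\Omega_T)$, and $\rho_n^2/\eta(\rho_n)$ is bounded in $L^1(\Omega_T)$. Moreover, $P(\rho_n)$, $\lambda_1(\rho_n)\Div\uu_n$ and $F_n$ are bounded in $L^{p}(\Omega_T)$ for some $p>1$.
\end{lemma}

\begin{proof}
We multiply \eqref{flux} by $\rho^\theta$ and use the continuity equation:
\begin{multline*}
\int_0^t\!\!\int\rho^\theta\big(P-\lambda_1\Div\uu\big)=-\Big[\int\rho^\theta\phi\Big]_0^t+(1-\theta)\int_0^t\!\!\int\rho^\theta\phi\Div\uu\\
+\int_0^t\!\!\int\rho^\theta\big(Q_n+\eta_0\Div\uu-f\big).
\end{multline*}
Let $N=1+\sup_{t\le T}\|\rho\|_{\gamma_0}$, and put $1/\ell_1=1/\gamma_0+1/s$ and $1/\ell_2=1/\gamma_0+2/s$. The Calder\'on--Zygmund inequality gives
\begin{gather*}
\|\nabla\phi\|_\ell\le CN^{1/2},\qquad \|\nabla\phi\|_{\ell_1}\le CN\|\uu\|_{H^1},\\
\|[S_n\RR_{ij},u_j](\rho w_i)\|_{\ell_2}\le CN\|\uu\|_{H^1}^2,\qquad \|\RR_{ij}\MM_{ij}\|_{s/2}\le C\|\HH\|_{H^1}^2 .
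\end{gather*}
We also have $|\int F|\le C+C\|\sqrt{\lambda_1}\Div\uu\|_2\|\rho^\beta\|_1^{1/2}$ and $\int\rho^\theta\le C$. By \eqref{exps},
\[
\frac\theta{\gamma_0}+\frac1\ell-\frac1d<1,\qquad \frac\theta{\gamma_0}+\frac1{\ell_1}-\frac1d+\frac12<1,\qquad \frac\theta{\gamma_0}+\frac1{\ell_2}<1 .
\]
The inequalities of Sobolev and H\"older then yield
\begin{equation}\label{press}
\int_0^t\!\!\int\big(a\rho^{\gamma+\theta}-b\rho^{\beta+\theta}\Div\uu\big)\le CN^{1+\theta}+C\sup_{\tau\le T}\|\rho^\beta\|_1^{1/2}.
\end{equation}

Suppose that $\beta<1$. Then the right-hand side is bounded by the energy. Furthermore,
\[
b\iint\rho^{\beta+\theta}|\Div\uu|\le C\Big(\iint\rho^{\beta+2\theta}\Big)^{1/2},\qquad \beta+2\theta<\gamma+\theta,
\]
so this term is absorbed by the pressure.

Suppose that $\beta\ge1$. Then
\[
-\int_0^t\!\!\int\rho^{\beta+\theta}\Div\uu=\frac1{\beta+\theta-1}\Big[\int\rho^{\beta+\theta}\Big]_0^t .
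\]
With $A=1+\sup_t\|\rho\|_{\beta+\theta}$, we deduce from \eqref{theta} and \eqref{press} that
\[
A^{\beta+\theta}+\iint\rho^{\gamma+\theta}\le CN^{1+\theta}+CA^{\beta/2}.
\]
If $\beta\le\gamma$, then $N\le C$. Otherwise $N\le CA$ and $\beta>1$. In either case $A\le C$.

This proves the bounds on $\rho_n$. The bound on $\rho^2/\eta(\rho)$ follows from \eqref{theta}. For the last assertion, write $\lambda_1\Div\uu=\sqrt{\lambda_1}\cdot\sqrt{\lambda_1}\Div\uu$.
\end{proof}

\subsection{The density along particle paths}

We identify each particle with its initial position, and use the measures
\[
\sigma=\rho_0\,d\x,\qquad \sigma_n=\rho_0^n\,d\x .
\]
Then $\sigma_n\to\sigma$ in total variation, and $\Z_n(t)_\#\sigma_n=\rho_n(t)\,d\x$. Let $R_n(\x)=\max_{t\le T}\varrho_n(t,\x)$.

\begin{lemma}\label{Ltight}
For $k\ge2$ and $f\in L^1(\Omega_T)$,
\begin{equation}\label{tight}
\sigma_n\{R_n>k\}\le\frac C{\log k},\qquad \int_{\{R_n\le k\}}\int_0^T|f(t,\Z_n)|\,dt\,d\sigma_n\le k\|f\|_1 .
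\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_t\log\varrho_n=-\Div\uu_n(t,\Z_n)$,
\[
\int\log\frac{R_n}{\rho_0^n}\,d\sigma_n\le\iint\rho_n|\Div\uu_n|\le\Big\|\frac{\rho_n}{\sqrt{\eta(\rho_n)}}\Big\|_2\big\|\sqrt{\eta(\rho_n)}\Div\uu_n\big\|_2\le C .
\]
Together with $\sigma_n\{\rho_0^n>\sqrt k\}\le Ck^{(1-\gamma)/2}$, this gives the first inequality. The integral in the second is at most $\iint_{\{\rho_n\le k\}}\rho_n|f|$.
\end{proof}

We now pass to a subsequence along which
\begin{equation}\label{limits}
\begin{aligned}
&\uu_n,\ww_n\rightharpoonup\uu\quad\text{and}\quad\HH_n\rightharpoonup\HH&&\text{in }L^2(0,T;H^1),\\
&F_n\rightharpoonup F&&\text{in }L^1(\Omega_T),\\
&\HH_n\to\HH&&\text{in }L^3(\Omega_T),\\
&\psi_n\to\psi&&\text{in }C([0,T];L^4).
\end{aligned}
\end{equation}
The strong convergences follow from the Aubin--Lions lemma. Indeed, $\partial_t\HH_n$ is bounded in $L^2(0,T;H^{-3})$, $\HH_n$ is bounded in $L^{10/3}(\Omega_T)$, and $\partial_t\psi_n$ is bounded in $L^\infty(0,T;H^{-1})$.

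It follows from \eqref{Acoupling} that $\rho_0^n\kappa_n\to\rho_0\kappa$ in $L^1(\Omega_T)$, where $\kappa=(h(|\psi|^2)/m)\circ\Y_0$. As $\kappa_n$ is bounded,
\begin{equation}\label{kappa}
\kappa_n\to\kappa\quad\text{in }L^1(dt\,d\sigma).
\end{equation}

\section{The Lagrangian transformation}\label{S4}

Let $\mathcal M$ be the maximal operator in $\x$, which is bounded in $L^2$. We recall (see \cite{CDL}) that each $\uu\in H^1$ satisfies, off a null set,
\begin{equation}\label{lusin}
|\uu(\x)-\uu(\x')|\le C\dist(\x,\x')\big(\mathcal M|\nabla\uu|(\x)+\mathcal M|\nabla\uu|(\x')\big).
\end{equation}
The inequality holds everywhere if $\uu\in C^1$.

\begin{lemma}\label{Lflow}
There are compact sets $G_k\subset G_{k+1}\subset\Omega$, with $\sigma(\Omega\setminus G_k)\to0$, and a map $\Z$ that is continuous on each $[0,T]\times G_k$, such that $\Z(0,\x)=\x$ and
\begin{equation}\label{bilip}
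e^{-Ck}\dist(\x,\x')\le\dist(\Z(t,\x),\Z(t,\x'))\le e^{Ck}\dist(\x,\x'),\qquad\x,\x'\in G_k .
\end{equation}
Along a subsequence, $\max_t\dist(\Z_n,\Z)\to0$ in $\sigma$-measure.
\end{lemma}

\begin{proof}
Let $A_n^k$ be the set of points $\x$ for which
\[
\int_0^T\big(\mathcal M|\nabla\uu_n|+|\uu_n|^2\big)(t,\Z_n(t,\x))\,dt\le k .
\]
The function $\mathcal M|\nabla\uu_n|+|\uu_n|^2$ is bounded in $L^1(\Omega_T)$. So \eqref{tight} gives $\sup_n\sigma_n(\Omega\setminus A_n^k)\to0$ as $k\to\infty$. By \eqref{lusin} and Gronwall's inequality, $\Z_n$ satisfies \eqref{bilip} on $A_n^k$.

The paths issued from $A_n^k$ are $\frac12$-H\"older continuous with constant $\sqrt k$. They therefore lie in a fixed compact subset of $C([0,T];\Omega)$. Let $\mathcal C_n^k$ be the closure of this set of paths. After a diagonal extraction, for each large integer $k$ the sets $\mathcal C_n^k$ converge in the Hausdorff distance to a compact set $\mathcal C^k$.

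The sets $\mathcal C^k$ increase with $k$, and any two paths in $\mathcal C^k$ obey the two-sided bound \eqref{bilip}. Hence a path in $\bigcup_k\mathcal C^k$ is determined by its initial point. We let $G_k$ be the set of initial points of $\mathcal C^k$, and $\Z(\cdot,\x)$ the path that starts at $\x$.

Fix $k$, and let $\varepsilon_n\to0$ be the Hausdorff distance between $\mathcal C_n^k$ and $\mathcal C^k$. Then $A_n^k$ lies within distance $\varepsilon_n$ of the compact set $G_k$, so that $\sigma(G_k)\ge\limsup_n\sigma(A_n^k)$. If $\x\in A_n^k\cap G_k$, there is $\x'\in G_k$ with $\max_t\dist(\Z_n(t,\x),\Z(t,\x'))\le\varepsilon_n$. In particular $\dist(\x,\x')\le\varepsilon_n$, and hence
\[
\max_t\dist(\Z_n(t,\x),\Z(t,\x))\le(1+e^{Ck})\varepsilon_n .
\]
This proves the convergence in measure.
\end{proof}

It follows that $\rho_n(t)\rightharpoonup\rho(t)$ in $L^\Gamma$ for every $t$, where
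\begin{equation}\label{push}
\rho(t)\,d\x=\Z(t)_\#\sigma .
\end{equation}
In particular $\rho\in C_{\rm weak}([0,T];L^\Gamma)$. On $G_k'=G_k\cap\{\rho_0\le k\}$, the lower bound in \eqref{bilip} gives
\begin{equation}\label{compress}
\Z(t)_\#(\sigma|_{G_k'})\le C_k\,d\x .
\end{equation}

For $f\in L^1(\Omega_T)$ we define the integrals along paths
\[
I_n[f](t,\x)=\int_0^tf(\tau,\Z_n(\tau,\x))\,d\tau,\qquad I[f](t,\x)=\int_0^tf(\tau,\Z(\tau,\x))\,d\tau .
\]
By \eqref{compress}, $f(\cdot,\Z(\cdot,\x))\in L^1(0,T)$ for $\sigma$-a.e.\ $\x$. We measure functions of $(t,\x)$ by the subadditive quantity
\[
\nn A=\int_\Omega\min\Big\{1,\int_0^T|A(t,\x)|\,dt\Big\}\,d\sigma .
\]
By \eqref{tight} there is a nondecreasing function $\omega$, with $\omega(0+)=0$, such that for any sequence $f_n$
\begin{equation}\label{transfer}
\limsup_n\big(\nn{f_n(\cdot,\Z_n)}+\nn{I_n[f_n]}\big)\le\omega\big(\limsup_n\|f_n\|_1\big).
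\end{equation}
Similarly, \eqref{compress} shows that $\nn{I[f]}\to0$ as $\|f\|_1\to0$.

\begin{lemma}\label{Lcomp}
Suppose that $f_n\rightharpoonup f$ in $L^1(\Omega_T)$ and that
\begin{equation}\label{equi}
\lim_{j\to\infty}\limsup_{n\to\infty}\nn{I_n[f_n-S_jf_n]}=0 .
\end{equation}
Then $\nn{I_n[f_n]-I[f]}\to0$.
\end{lemma}

\begin{proof}
Since $\nn{I[f-S_jf]}\to0$, it suffices to treat $S_jf_n$ for fixed $j$. First,
\[
|I_n[S_jf_n]-I[S_jf_n]|\le C_j\|f_n\|_1\max_t\dist(\Z_n,\Z),
\]
which tends to zero in measure. Second, for each fixed $(t,\x)$,
\[
I[S_jf_n](t,\x)=\int_0^t\!\!\int K_j(\Z(\tau,\x)-\x')f_n(\tau,\x')\,d\x'\,d\tau
\]
converges to $I[S_jf](t,\x)$, and these functions are uniformly bounded.
\end{proof}

\begin{lemma}\label{Ljac}
For $\sigma$-a.e.\ $\x$ we have $\Z(\cdot,\x)=\x+I[\uu](\cdot,\x)$ modulo $\mathbb Z^d$, and
\begin{equation}\label{jac}
\rho(t,\Z(t,\x))=\rho_0(\x)\exp\big(-I[\Div\uu](t,\x)\big)\qquad\text{for a.e. }t .
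\end{equation}
The map $\X(t,\y)=\Z(t,\X_0(\y))$ is the unique Lagrangian flow of $(\rho,\uu)$.
\end{lemma}

\begin{proof}
By \eqref{transfer} and the bound in $L^2(0,T;H^1)$, the sequence $\uu_n$ satisfies \eqref{equi}. The first assertion follows by passing to the limit in $\Z_n=\x+I_n[\uu_n]$.

Let $\rho^k(t)$ be the density of $\Z(t)_\#(\sigma|_{G_k'})$. It is a bounded solution of the continuity equation with velocity $\uu$. Since $\Z(t)$ is injective, $\rho^k(t)=\rho(t)$ a.e.\ on $\Z(t,G_k')$. Let $\rho^k_\varepsilon$ be a standard mollification of $\rho^k$ in $\x$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL},
\[
\partial_t\rho^k_\varepsilon+\uu\cdot\nabla\rho^k_\varepsilon+\rho_\varepsilon^k\Div\uu\to0\quad\text{in }L^1(\Omega_T).
\]
We integrate this along the paths issued from $G_k'$, and let $\varepsilon\to0$ by means of \eqref{compress}. The result is $\rho(t,\Z)=\rho_0-I[\rho\Div\uu]$. This linear equation gives \eqref{jac}. Together with \eqref{bilip} and \eqref{push}, we have (L1)--(L4).

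Now let $\X'$ be any Lagrangian flow. By (L4), $\min_tv>0$ for a.e.\ label. By (L2), the integral of $\mathcal M|\nabla\uu|(t,\X')$ with respect to $dt\,m\,d\y$, over the labels with $\min_tv\ge1/k$, is at most $k\|\mathcal M|\nabla\uu|\|_1$. Thus $\mathcal M|\nabla\uu|$ is integrable along almost every path of $\X'$, and likewise of $\X$. These paths avoid the exceptional set of \eqref{lusin} for a.e.\ $t$. Gronwall's inequality gives $\X=\X'$.
\end{proof}

\section{Strong convergence of the density, and conclusion}\label{S5}

\subsection{The effective viscous flux along paths}

\begin{lemma}\label{Lflux}
$\nn{I_n[F_n]-I[F]}\to0$.
\end{lemma}

\begin{proof}
We verify \eqref{equi}. Applying $S_j$ to \eqref{flux} gives
\[
S_jF_n=(\partial_t+\uu_n\cdot\nabla)S_j\phi_n+[S_j,\uu_n]\cdot\nabla\phi_n+S_jf_n .
\]
Therefore
\begin{equation}\label{fluxsplit}
I_n[F_n-S_jF_n]=\Big[(\phi_n-S_j\phi_n)(\tau,\Z_n)\Big]_{\tau=0}^{\tau=t}+I_n\big[f_n-S_jf_n-[S_j,\uu_n]\cdot\nabla\phi_n\big].
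\end{equation}
As $s$ is subcritical, $\|u(\cdot+z)-u\|_s\le C|z|^\epsilon\|u\|_{H^1}$ for some $\epsilon>0$. Hence there are numbers $\varepsilon_j\to0$ such that
\begin{equation}\label{fried}
\|u-S_ju\|_s\le\varepsilon_j\|u\|_{H^1},\qquad \|[S_j,u]\varphi\|_1\le\varepsilon_j\|u\|_{H^1}\|\varphi\|_\ell .
\end{equation}

By Lemma~\ref{Lpressure}, $\rho_n\ww_n$ and $\nabla\phi_n$ are bounded in $L^\infty(0,T;L^\ell)$. So, uniformly in $n$,
\[
\sup_t\|\phi_n-S_j\phi_n\|_1+\|[S_j,\uu_n]\cdot\nabla\phi_n\|_{L^1(\Omega_T)}\to0\qquad\text{as }j\to\infty .
\]
In view of \eqref{transfer} and \eqref{fluxsplit}, it remains to show that
\[
\lim_j\limsup_n\|f_n-S_jf_n\|_{L^1(\Omega_T)}=0 .
\]

The mean of $F_n$ is annihilated by $I-S_j$. The magnetic term in $f_n$ converges strongly in $L^{3/2}(\Omega_T)$, by \eqref{limits}. For the commutator we omit the indices and write
\[
[S_n\RR,u]=S_n[\RR,u]+[S_n,u]\RR .
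\]
By \eqref{fried}, the contribution of the second term tends to zero in $L^1(\Omega_T)$.

In the first term we split $u=S_Lu+(u-S_Lu)$. Since $1/\ell+1/s<1$,
\[
\|[\RR,u-S_Lu]\varphi\|_1\le C\varepsilon_L\|u\|_{H^1}\|\varphi\|_\ell .
\]
The function $S_Lu$ is a combination of finitely many exponentials $e_k$, with coefficients bounded by $\|u\|_2$. The operator $[\RR,e_k]$ is $e_k$ times a Fourier multiplier whose symbol vanishes at infinity. It is thus compact in $L^2$, and it is bounded in every $L^p$ with $1<p<\infty$. By interpolation,
\[
\|(I-S_j)[\RR,e_k]\|_{L^\ell\to L^\ell}\to0\qquad\text{as }j\to\infty .
\]
We conclude by letting $n\to\infty$, then $j\to\infty$, and finally $L\to\infty$.
\end{proof}

\subsection{The density of a particle}

Write $\varpi(z,\kappa)=P(z)-\alpha g'(1/z)\kappa$. For $\kappa$ in a bounded set, $\varpi$ is bounded from below. On each interval $0<z\le k$ it is bounded, and it is Lipschitz as a function of $\Lambda(z)$.

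Therefore, for $\sigma$-a.e.\ $\x$, the problem
\begin{equation}\label{odelimit}
\partial_t\Lambda(\varrho)=-\varpi(\varrho,\kappa)-F(t,\Z),\qquad \varrho(0,\x)=\rho_0(\x),
\end{equation}
has a unique positive, absolutely continuous solution on $[0,T]$. We put $\delta=-\partial_t\log\varrho$.

\begin{lemma}\label{Lpart}
$\varrho_n\to\varrho$ in measure with respect to $dt\,d\sigma$.
\end{lemma}

\begin{proof}
Let $e_n=|\Lambda(\varrho_n)-\Lambda(\varrho)|$. Subtract the integrated forms of \eqref{ode} and \eqref{odelimit}. On the set where $R_n\le k$ and $\max_t\varrho\le k$, we get
\[
e_n(t)\le A_n(t)+C_k\int_0^te_n\,d\tau,
\]
where
\[
A_n=|\Lambda(\rho_0^n)-\Lambda(\rho_0)|+|I_n[F_n]-I[F]|+C\int_0^T|\kappa_n-\kappa|\,d\tau .
\]
On this set, $\int_0^Te_n\,dt\le e^{C_kT}\int_0^TA_n\,dt$. By Lemma~\ref{Lflux} and \eqref{kappa}, $\nn{A_n}\to0$. By \eqref{tight}, the complement of the set has small $\sigma$-measure when $k$ and $n$ are large. Hence $\nn{e_n}\to0$.
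\end{proof}

This does not yet identify $\varrho$ with $\rho(t,\Z)$. The fluid could mix with vacuum at small scales, which would make $\rho(t,\Z)$ smaller than $\varrho$. We now exclude this.

\begin{lemma}\label{Lstrong}
We have $\varrho=\rho(t,\Z)$ a.e.\ with respect to $dt\,d\sigma$. Moreover, $\rho_n\to\rho$ in $L^\Gamma(\Omega_T)$ and $Q_n\to Q$ in $L^2(\Omega_T)$, where $Q$ is given by \eqref{defQ}.
\end{lemma}

\begin{proof}
\textit{Step \#1.} (Weak limits.) By Lemma~\ref{Lflow}, the map $(t,\x)\mapsto(t,\Z(t,\x))$ has a Borel inverse on its range. By \eqref{push}, this range contains almost all of $\{\rho>0\}$. For a function $f(t,\x)$ of the particles, define $\hat f$ on $\{\rho>0\}$ by $\hat f(t,\Z)=f$. Let
\[
\vartheta=\rho/\hat\varrho\quad\text{on }\{\rho>0\}.
\]
All products containing $\vartheta$ are understood to vanish on $\{\rho=0\}$.

Let $\chi\in C_c(0,\infty)$ and $\varphi\in C(\overline{\Omega_T})$. By Lemmas~\ref{Lflow} and \ref{Lpart},
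\[
\iint\rho_n\chi(\rho_n)\varphi\,d\x\,dt=\iint\chi(\varrho_n)\varphi(t,\Z_n)\,d\sigma_n\,dt\longrightarrow\iint\rho\chi(\hat\varrho)\varphi\,d\x\,dt .
\]
Truncating near $0$ and $\infty$, and using Lemma~\ref{Lpressure}, we deduce that
\begin{equation}\label{young}
B(\rho_n)\rightharpoonup\vartheta B(\hat\varrho)\quad\text{in }L^1(\Omega_T)
\end{equation}
for every continuous $B$ with $B(0)=0$ and $|B(z)|\le C(1+z^\Gamma)$. In the same way, \eqref{kappa} gives
\begin{equation}\label{youngQ}
Q_n^j\rightharpoonup\vartheta\big(\alpha g'(1/\hat\varrho)\hat\kappa\big)^j,\qquad j=1,2 .
\end{equation}

Next let $\Theta(z)=\int_0^z\chi(z')\,dz'/z'$, which is a bounded function. We have $\sqrt{\rho_0^n}\,\Theta(\varrho_n)\to\sqrt{\rho_0}\,\Theta(\varrho)$ in $L^2(\Omega_T)$. The time derivatives
\[
-\sqrt{\rho_0^n}\,\chi(\varrho_n)\Div\uu_n(t,\Z_n)
\]
have squared $L^2$ norm $\iint\rho_n\chi(\rho_n)^2(\Div\uu_n)^2\le C$. Hence they converge weakly to $-\sqrt{\rho_0}\,\chi(\varrho)\delta$.

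Pairing them with $\sqrt{\rho_0^n}\,\varphi(t,\Z_n)$, which converges strongly in $L^2$, we obtain $\rho_n\chi(\rho_n)\Div\uu_n\rightharpoonup\rho\chi(\hat\varrho)\hat\delta$. Now $\lambda_1(0)=0$, and $\lambda_1(\rho_n)\Div\uu_n$ is bounded in some $L^p$ with $p>1$. Another truncation therefore gives
\begin{equation}\label{youngl}
\lambda_1(\rho_n)\Div\uu_n\rightharpoonup\vartheta\lambda_1(\hat\varrho)\hat\delta .
\end{equation}

\textit{Step \#2.} (No mixing with vacuum.) Let $\varsigma=\lambda_1(\varrho)\delta-\varpi(\varrho,\kappa)$. For $\sigma$-a.e.\ particle, this function belongs to $L^1(0,T)$. Passing to the limit in the definition of $F_n$, by \eqref{young}--\eqref{youngl}, we find
\[
F=\eta_0\Div\uu+\vartheta\hat\varsigma .
\]
On the other hand, \eqref{odelimit} says that $F(t,\Z)=\eta_0\delta+\varsigma$. Writing $\vartheta_*=\vartheta(t,\Z)$, we conclude that
\[
\eta_0\big(\Div\uu(t,\Z)-\delta\big)=(1-\vartheta_*)\varsigma .
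\]
By \eqref{jac} and the definition of $\delta$,
\[
\vartheta_*=\exp\Big(-\int_0^t\big(\Div\uu(\tau,\Z)-\delta\big)\,d\tau\Big).
\]
Thus $\vartheta_*$ is absolutely continuous in $t$, and
\[
\eta_0\,\partial_t\vartheta_*=-\varsigma\,\vartheta_*(1-\vartheta_*),\qquad\vartheta_*(0)=1 .
\]
Gronwall's inequality, applied to $1-\vartheta_*$, gives $\vartheta_*\equiv1$.

\textit{Step \#3.} (Conclusion.) We have shown that $\hat\varrho=\rho$ on $\{\rho>0\}$. So \eqref{young} becomes $B(\rho_n)\rightharpoonup B(\rho)$. Taking $B(z)=\sqrt z$ and $B(z)=z$, we get $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2$. By Lemma~\ref{Lpressure}, the densities then converge in $L^\Gamma$. Finally, $\hat\kappa=(h(|\psi|^2)/m)\circ\Y$, so \eqref{youngQ} says that $Q_n\rightharpoonup Q$ and $Q_n^2\rightharpoonup Q^2$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
The continuity equation follows from (L1) and (L2), and \eqref{EH} follows from \eqref{limits}.

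Consider the momentum equation. By Lemmas~\ref{Lpressure} and \ref{Lstrong}, $\rho_n\to\rho$ in $L^2(0,T;L^{s/(s-1)})$. Hence $\rho_n\ww_n\rightharpoonup\rho\uu$. By \eqref{Au}, each Fourier coefficient of $\rho_n\ww_n$ is equicontinuous in time. So the convergence holds in $C_{\rm weak}([0,T];L^\ell)$, and the initial value of the limit is $\rho_0\uu_0$.

The embedding $L^\ell\subset H^{-1}$ is compact. Thus $\rho_n\ww_n$ converges strongly in $L^2(0,T;H^{-1})$, and $\rho_n\ww_n\otimes\uu_n\to\rho\uu\otimes\uu$ in distributions. The terms $P(\rho_n)$, $Q_n$, $\lambda(\rho_n)\Div\uu_n$ and $\MM(\HH_n)$ converge by Lemma~\ref{Lstrong} and \eqref{limits}. Testing \eqref{Au} with trigonometric polynomials, we obtain \eqref{Eu}.

For the NLS, let $g_n=g(1/\varrho_n)$, and let $g_*=g(1/\varrho)$, extended by zero to $\{\rho_0=0\}$. By Lemma~\ref{Lstrong}, $g_*\circ\X_0=g(v)$. Using \eqref{label} and Lemma~\ref{Lpart},
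\[
\iint|V_n-g(v)|\,m\,d\y\,dt\le\iint\big(\rho_0^n|g_n-g_*|+\rho_0|S_ng_*-g_*|\big)\,d\x\,dt\to0 .
\]
Together with \eqref{limits}, this gives \eqref{Epsi}.

The same computation at $t=0$ shows that the initial wave energies converge to $E_w(0)$. By \eqref{initkin} and Jensen's inequality, the initial fluid energies are at most $E_f(0)$. The exchange term $\int_0^t\!\int Q_n\Div\uu_n$ converges, because $Q_n$ converges strongly. The inequalities \eqref{energy} then follow from Lemma~\ref{approx} by lower semicontinuity.

Properties (i), (ii) and (iii) are contained in Lemmas~\ref{Lpressure}, \ref{Ljac} and \ref{Lflow}, respectively. The approximate solutions do not depend on $T$. A diagonal extraction over $T=1,2,\dots$ therefore gives a solution for all times.
\end{proof}

\section{Weak--strong uniqueness}\label{S6}

We use the relative energy method (see \cite{FJN}), adding terms that compare the two flows and the two waves. For $\beta>\gamma$ we also add a potential of order $\rho^\beta$, as is done in \cite{LLS}.

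\begin{proof}[Proof of Theorem~\ref{wsu}]
A tilde marks quantities associated with the strong solution. For a smooth function $f$ we write $f(z|\tilde z)=f(z)-f(\tilde z)-Df(\tilde z)(z-\tilde z)$. In this section
\[
\ww=\uu-\UU,\qquad\bb=\HH-\BB,\qquad\zeta=\psi-\Psi,
\]
and $L(t)$ denotes functions in $L^1(0,T)$ that may depend on both solutions.

Let $K=1+\max\tilde\rho$. Put $\mathcal B(\rho)=\rho(\rho^{\beta-1}-K^{\beta-1})_+$ if $\beta>\gamma$, and $\mathcal B=0$ otherwise. Define
\begin{align*}
\mathcal E_f&=\int\Big(\frac12\rho|\ww|^2+\frac{P(\rho|\tilde\rho)}{\gamma-1}+\frac12|\bb|^2\Big)d\x,\\
\mathcal E&=\mathcal E_f+\int\mathcal B(\rho)\,d\x+\int\dist(\X,\tilde\X)^2m\,d\y,\\
\mathcal D&=\int\big(\mu|\nabla\ww|^2+(\mu+\lambda(\rho))(\Div\ww)^2+\nu|\nabla\bb|^2\big)d\x .
\end{align*}
We shall use repeatedly that
\begin{equation}\label{coer}
\int_{\{\rho\le2K\}}|\rho-\tilde\rho|^2\,d\x+\int_{\{\rho>K\}}\rho^\Gamma\,d\x\le C\mathcal E .
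\end{equation}

\textit{Step \#1.} (The fluid.) Test \eqref{Eu} with $\UU$, \eqref{EH} with $\BB$, and \eqref{Erho} with $|\UU|^2/2-P'(\tilde\rho)/(\gamma-1)$. Combining the results with the first line of \eqref{energy} and with the equations for the strong solution, we obtain
\begin{align*}
\mathcal E_f(t)+\int_0^t\mathcal D\le\int_0^t\!\!\int\Big[&-\rho(\ww\cdot\nabla\UU)\cdot\ww-P(\rho|\tilde\rho)\Div\UU-(\rho-\tilde\rho)\,\mathbf f\cdot\ww\\
&-\big(\lambda(\rho)-\lambda(\tilde\rho)\big)\Div\UU\Div\ww-(Q-\tilde Q)\Div\ww\\
&+\ww\cdot(\curl\BB\times\bb)+(\UU\times\bb)\cdot\curl\bb\Big].
\end{align*}
Here $\mathbf f=(\Div\tilde{\mathbb S}+\Div\MM(\BB)+\nabla\tilde Q)/\tilde\rho$ belongs to $L^2(0,T;L^\infty)$. When $d=2$, vectors are given a zero third component.

By \eqref{coer},
\[
\int|\rho-\tilde\rho||\ww|\le C\mathcal E^{1/2}\|\ww\|_2+C\mathcal E,\qquad \int\frac{|\lambda(\rho)-\lambda(\tilde\rho)|^2}{\eta(\rho)}\le C\mathcal E .
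\]
By \eqref{poincare}, $\|\ww\|_2^2\le C(\mathcal E+\mathcal D)$.

The function $(h(|\Psi|^2)/m)\circ\tilde\Y$ is Lipschitz in $\x$, and $|g'(1/\rho)|^2\le C\rho$. Changing variables by (L2), we therefore have
\[
\|Q-\tilde Q\|_2^2\le C\mathcal E+C\int\big(|\zeta|^2+\dist(\X,\tilde\X)^2\big)m\,d\y\le C\big(\mathcal E+\|\zeta\|_2^2\big).
\]
From (L1) and (L2),
\[
\frac d{dt}\int\dist(\X,\tilde\X)^2m\,d\y\le C\int\dist(\X,\tilde\X)^2m\,d\y+\int\rho|\ww|^2\,d\x .
\]
If $\beta>\gamma$, then (L2), (L4) and \eqref{coer} give, for any $\varepsilon>0$,
\[
\int\mathcal B(\rho(t))=-(\beta-1)\int_0^t\!\!\int_{\{\rho>K\}}\rho^\beta\Div\uu\le\int_0^t(\varepsilon\mathcal D+C_\varepsilon\mathcal E).
\]
Adding these estimates and using Young's inequality, we arrive at
\begin{equation}\label{relf}
\mathcal E(t)+\frac12\int_0^t\mathcal D\le\int_0^tL\,\big(\mathcal E+\|\zeta\|_2^2\big).
\end{equation}

\textit{Step \#2.} (The potentials.) Let $V=g(v)$ and $\tilde V=g(\tilde v)$. By (L4),
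\[
V_t=\big(\rho^{-1}g'(1/\rho)\Div\uu\big)(t,\X),
\]
and the coefficient $\rho^{-1}g'(1/\rho)$ is smooth with compact support in $(0,\infty)$. We compare the two solutions first at the point $\X$, and then move the strong one from $\X$ to $\tilde\X$. Using (L2) and \eqref{coer}, this gives the following bounds in $L^2(\Omega_\y)$:
\begin{equation}\label{pot}
\begin{gathered}
\|V-\tilde V\|_2^2\le C\mathcal E,\qquad \|V_t\|_2\le C\|\Div\uu\|_2,\\
\|V_t-\tilde V_t\|_2^2\le C\mathcal D+C\big(1+\|\nabla^2\UU\|_\infty^2\big)\mathcal E .
\end{gathered}
\end{equation}

\textit{Step \#3.} (The short waves.) Identify $\mathbb C$ with $\mathbb R^2$, and let $\langle\cdot,\cdot\rangle$ be the real $L^2$ pairing. Put $W(z)=|z|^4/2$ and $k(z)=\alpha h(|z|^2)$. The NLS reads
\[
2i\psi_t=\mathsf E(\psi,V):=-2\Delta\psi+\nabla W(\psi)+V\nabla k(\psi).
\]
Regarding $E_w$ as a function of $(\psi,V)$, we define
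\begin{align*}
\mathcal F&=E_w(\psi,V)-E_w(\Psi,V)-\langle\mathsf E(\Psi,\tilde V),\zeta\rangle\\
&=\int\Big(|\nabla\zeta|^2+W(\psi|\Psi)+Vk(\psi|\Psi)+(V-\tilde V)\nabla k(\Psi)\cdot\zeta\Big)d\y .
\end{align*}
The function $W$ is convex, and $k$ has bounded derivatives. Hence
\begin{equation}\label{Flow}
\mathcal F\ge\|\nabla\zeta\|_2^2-C\|\zeta\|_2^2-C\mathcal E .
\end{equation}

The second line of \eqref{energy} says that $E_w(\psi,V)\big|_0^t\le\int_0^t\!\int V_tk(\psi)\,d\y\,d\tau$. Both $\zeta$ and $\mathsf E(\Psi,\tilde V)=2i\Psi_t$ belong to $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;H^{-1})$. So their pairing may be differentiated by the product rule, and
\[
\langle2i\Psi_t,\zeta_t\rangle=-\langle\Psi_t,\mathsf E(\psi,V)\rangle .
\]
The Laplacians cancel in the resulting expression, and we find
\begin{align*}
\mathcal F(t)\le\int_0^t\!\!\int\Big[&V_tk(\psi|\Psi)+(V_t-\tilde V_t)\nabla k(\Psi)\cdot\zeta\\
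&+\Psi_t\cdot\Big((\nabla W)(\psi|\Psi)+V(\nabla k)(\psi|\Psi)+(V-\tilde V)\nabla^2k(\Psi)\zeta\Big)\Big].
\end{align*}
The inner integral is bounded by a constant times
\[
\|V_t\|_2\|\zeta\|_4^2+\|V_t-\tilde V_t\|_2\|\zeta\|_2+\|\Psi_t\|_6\big(\|\zeta\|_{12/5}^2+\|\zeta\|_{18/5}^3+\|V-\tilde V\|_2\|\zeta\|_3\big).
\]
Since $\zeta$ is bounded in $H^1\subset L^6$, \eqref{pot} shows that this is at most $\mathcal D+L(\mathcal E+\|\zeta\|_{H^1}^2)$.

Subtracting the two Schr\"odinger equations also gives
\[
\frac d{dt}\|\zeta\|_2^2\le C\int\big(|\zeta|^2+|\zeta|^4+|V-\tilde V|^2\big)d\y\le C\big(\|\zeta\|_{H^1}^2+\mathcal E\big).
\]
In view of \eqref{Flow}, we conclude that
\begin{equation}\label{relw}
\|\zeta(t)\|_{H^1}^2\le C\mathcal E(t)+C\int_0^t\mathcal D+\int_0^tL\,\big(\mathcal E+\|\zeta\|_{H^1}^2\big).
\end{equation}

\textit{Step \#4.} (Conclusion.) Add a small multiple of \eqref{relw} to \eqref{relf}. Gronwall's inequality gives $\mathcal E=0$ and $\zeta=0$. Thus $\rho=\tilde\rho>0$, and then $\uu=\UU$, $\HH=\BB$, $\X=\tilde\X$ and $\psi=\Psi$.
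\end{proof}

\end{document}
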